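\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\nn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title{Sharp strong convergence rates for nonlinearity-truncated accelerated exponential Euler approximations of stochastic Kuramoto--Sivashinsky and Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

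\begin{abstract}
Hutzenthaler, Jentzen, and Salimova proved strong convergence, without a rate, of an explicit scheme for the stochastic Kuramoto--Sivashinsky equation driven by the derivative of space-time white noise. We show that with $2n+1$ Fourier modes and step size $h$ its error has the exact order $n^{-1/2}+h^{7/8}$, in all moments and uniformly in time, and that no method using the same samples of the noise has a better order. For the Burgers equation with space-time white noise the exact order is $n^{-1/2}+h^{3/4}$. We also find the exact order for every power-law noise between trace class and the roughness at which the solution leaves $L^2$. The upper bounds come from an abstract theorem, based on Borell's inequality, which reduces the strong error to the consistency error under a generalized monotonicity condition and needs no exponential integrability hypothesis.
\end{abstract}

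\section{Introduction}

Strong convergence rates for stochastic differential equations are classically derived from \emph{monotonicity}. If the drift $f$ satisfies $\langle x-y,f(x)-f(y)\rangle\le c\|x-y\|^2$, then Gronwall's lemma turns local errors into global ones. For the nonlinearity $uu_x$ the constant $c$ has to be replaced by a norm of the solution, and the error is multiplied by the exponential of a random variable. For trace-class noise this factor can be controlled through It\^o's formula \cite{HJ,HJLP}. For space-time white noise and rougher noise the It\^o correction is infinite. Hutzenthaler, Jentzen \& Salimova \cite[Theorem~4.6]{HJS} avoided the factor by combining pathwise convergence with moment bounds. Assuming a generalized coercivity condition and exponential integrability of its coefficient, they obtained $\sup_t\E\|X_t-\X^n_t\|^q\to0$ for a truncated scheme $\X^n$, and they applied this to stochastic Kuramoto--Sivashinsky (K-S) equations. Their argument gives no rate. Here we control the factor, prove an abstract theorem with rates, and determine the exact order of the error for K-S and Burgers equations.

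We first recall what is known beyond trace-class noise. The method of \cite{HJS} was extended to the Burgers equation in \cite{JSW}, again without a rate. Three recent papers give rates for that equation. For white noise, Cui \& Sun \cite{CS} prove strong orders arbitrarily close to $1/2$ in space and $1/4$ in time, in the supremum norm, for a tamed scheme under a CFL condition. Their stability estimate rests on an $L^1$ bound for second-order equations. Lei \& Su \cite{LS} discretize the Cole--Hopf transform for white and rougher noise and reach temporal order $1/2$ up to a logarithm. Djurdjevac, Gerencs\'er \& Kremp \cite{DGK2} prove temporal order arbitrarily close to $3/4$ for the accelerated exponential Euler scheme of \cite{JK}, in the supremum norm, but only in probability. For reaction-diffusion equations, strong orders arbitrarily close to $1$ in time and, on the grid and for a modified scheme, $3/2$ in space are established in \cite{DGK1} and \cite{AGK}. None of these results covers the K-S equation, for which we know of no earlier strong rate with noise that is not of trace class.

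To illustrate our results, consider on the torus $\R/\Z$ the example of \cite{HJS},
\begin{equation}\label{eq:KS}
\partial_tX=-\partial_x^4X-\partial_x^2X-X\,\partial_xX+\partial_x\dot W,\qquad X_0=\xi\in H^1,
\end{equation}
where $\dot W$ is space-time white noise. Let $A=-\partial_x^4-\partial_x^2-1$, $F(u)=u-\frac12(u^2)'$, and $O_t=e^{tA}\xi+\int_0^te^{(t-r)A}\partial_x\,dW_r$. Let $P_n$ project onto the frequencies $|k|\le n$, let $\fl r$ be the last multiple of $h$ in $[0,r]$, and write $\|u\|_\varrho=\|(-A)^\varrho u\|_{L^2}$. The scheme of \cite{HJS} is
\begin{equation}\label{eq:scheme}
\X^{n,h}_t=P_nO_t+\int_0^te^{(t-r)A}\,
\one_{\{\|\X^{n,h}_{\fl r}\|_\varrho+\|P_nO_{\fl r}\|_\varrho\le h^{-\chi}\}}\,P_nF\big(\X^{n,h}_{\fl r}\big)\,dr .
\end{equation}
Let $\varrho\in(0,1/8)$ and $\chi,p\in(0,\infty)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give $c,C>0$ such that for all $n\in\N$ and all $h=T/M\le1$, $M\in\N$,
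\begin{equation}\label{eq:intro}
\begin{split}
c\,\big(n^{-1/2}+h^{7/8}\big)&\le\inf_Y\big(\E\|X_T-Y\|_{L^2}^p\big)^{1/p}\\
&\le\Big(\E\sup_{t\le T}\|X_t-\X^{n,h}_t\|_{L^2}^p\Big)^{1/p}\le C\big(n^{-1/2}+h^{7/8}\big).
\end{split}
\end{equation}
The infimum runs over all measurable functions $Y$ of the samples $P_nO_h,\dots,P_nO_{Mh}$. There is no loss in the exponents, no relation between $n$ and $h$, and no restriction on $\chi$.

More generally, let the noise be $B\dot W$, where $B$ is a Fourier multiplier whose symbol has size $|k|^\gamma$. The solution then has Sobolev regularity just below $s=\frac32-\gamma$ for K-S and $s=\frac12-\gamma$ for Burgers. The exact order of the error is $n^{-s}+\eps(h)$, with $\eps(h)$ as follows.
\begin{center}
\begin{tabular}{c|cccc|c}
&\multicolumn{4}{c|}{K-S}&Burgers\\ \hline
$s$&$(0,\frac12]$&$[\frac12,1)$&$1$&$(1,2)$&$(0,1)$\\[2pt]
$\eps(h)\asymp$&$h^{(5+4s)/8}$&$h^{(3+s)/4}$&$h\sqrt{1+|\log h|}$&$h$&$h^{(1+s)/2}$
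\end{tabular}
\end{center}
At the lower end of the range of $s$ the solution leaves $L^2$, and beyond the upper end the noise is of trace class. For $s=1/2$ the upper bounds also hold in the supremum norm, with an arbitrarily small loss in the exponents. For the white-noise Burgers equation this raises the strong temporal order from $1/4$ in \cite{CS} to the order $3/4$ that \cite{DGK2} obtained in probability. Finally, adding $(I-P_n)O$ to the scheme improves $n^{-1/2}$ in \eqref{eq:intro} to $n^{-7/2}$. As a result, $X_T$ can be approximated with error $O(N^{-1/2})$ from $N$ Gaussian samples, which is the best possible order (Corollary~\ref{cor:cost}).

The proofs rest on three ideas. First, by Borell's inequality \cite{Borell}, the path of $O$ is the sum of a path in a \emph{fixed} ball and a Cameron--Martin shift whose size $\Theta$ has Gaussian tails. The shift enters the energy estimate only as a forcing term. The stability factor is then at most $\exp(C\Theta^{4/3})$, which has all moments. This use of Gaussian isoperimetry comes from rough path theory \cite{FO,CLL}. For the Burgers equation, Gaussian tails of the solution were obtained by variational methods in \cite{DJP,BFZ}. Our structural hypothesis \eqref{F3} is a variant of local monotonicity \cite{LR} in the spirit of the coercivity condition of \cite{HJS}.

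Second, we estimate the consistency error frequency by frequency with It\^o's formula. That oscillations in time improve such errors is the insight of \cite{DGK1,DGK2,AGK}, which use stochastic sewing; see \cite{GJ} for martingale estimates of the Burgers nonlinearity. Direct martingale estimates let us avoid any loss. Restoring the high modes of $O$ goes back to \cite{LSh} and also appears in \cite{AGK,CS}. Third, the lower bounds are conditional variance estimates as in \cite{DG,DGK1}, carried out here for the nonlinear equation.

The abstract result, Theorem~\ref{thm:main}, does not contain \cite[Theorem~4.6]{HJS}. It drops the exponential integrability hypothesis and the bound on $\chi$, but it requires Gaussian noise, the condition \eqref{F3}, and the exponent condition \eqref{eq:exponents}. It does give a rate for every K-S equation treated in \cite{HJS} (Corollary~\ref{cor:general}). The exact orders are proved for translation-invariant noise on the torus.

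Sections~\ref{sec:apriori} and~\ref{sec:pathwise} contain a priori bounds and pathwise error estimates in an abstract setting. Section~\ref{sec:strong} deduces the abstract theorem. Section~\ref{sec:KS} treats the K-S and Burgers equations and proves the lower bounds.

\subsection{Notation}

We write $C,c$ for positive deterministic constants which may change from line to line. They may depend on the fixed data and on moment orders and exponents, but never on $n$, $h$, frequencies, or times. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide such constants. Step sizes $h$ lie in $(0,1]$, and $\fl t$ is the largest multiple of $h$ not exceeding $t$. A star denotes the supremum over the time interval, as in $\|f\|_E^*=\sup_t\|f_t\|_E$. The norm of $L^p(\P)$ is written $\|\cdot\|_{L^p}$.

\section{A priori bounds}\label{sec:apriori}

\subsection{Setting}\label{setting}

Let $H$ and $U$ be separable real Hilbert spaces and let $\mathbb H$ be an orthonormal basis of $H$. Let $A$ be the diagonal operator with $Ab=-\lambda_bb$ for $b\in\mathbb H$, where $\inf_b\lambda_b>0$. Let $H_r$, $r\in\R$, be the associated interpolation spaces, with norms $\|u\|_r=\|(-A)^ru\|$, where $\|\cdot\|$ is the norm of $H$. Let $\mathbb H_1\subseteq\mathbb H_2\subseteq\cdots$ be finite subsets of $\mathbb H$ with $\ell_n=\inf\{\lambda_b\colon b\notin\mathbb H_n\}\to\infty$, and let $P_n$ be the orthogonal projection onto the span of $\mathbb H_n$.

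Let $T,\chi,\vartheta,\nu>0$, $\varphi\in[0,1)$, $a\in[1,2)$, $\alpha\in[0,\frac12]$, $\alpha'\ge0$, and $0\le\rho<\varrho\le\sigma$ satisfy
\begin{equation}\label{eq:exponents}
\max\{\sigma,\vartheta\sigma+\rho\}<1-\alpha,\qquad \sigma<1-\alpha'.
\end{equation}
Let $E$ be a separable Banach space with $H_\sigma\subseteq E\subseteq H_\varrho$ continuously and $\sup_n\|P_n\|_{L(E)}<\infty$. Let $F\colon E\to H_{-\alpha}$ and a non-decreasing $\phi\colon[0,\infty)\to[0,\infty)$ satisfy, for all $x,y\in E$ and $v,w,d\in H_1$,
\begin{align}
\|F(x)-F(y)\|_{-\alpha}&\le C(1+\|x\|_E+\|y\|_E)^\vartheta\|x-y\|_\rho,\tag{F1}\label{F1}\\
\|F(x)\|_{-\alpha'}&\le C(1+\|x\|_\varrho)^C,\tag{F2}\label{F2}\\
\langle d,F(v+w+d)-F(v+w)\rangle&\le\varphi\|d\|_{1/2}^2+\phi(\|w\|_E)\big(1+\|v\|_{1/2}^a\big)\|d\|^2.\tag{F3}\label{F3}
\end{align}
If $E=H_\varrho$, then \eqref{F2} with $\alpha'=\alpha$ follows from \eqref{F1}. The case $v=0$ of \eqref{F3} yields a coercivity condition of the type used in \cite{HJS}.

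Let $\xi\in H_{\sigma+\nu}$, let $B\colon U\to H_{-1/2}$ be Hilbert--Schmidt, and let $W$ be a cylindrical Wiener process on $U$. Assume that $O^0_t=\int_0^te^{(t-r)A}B\,dW_r$ has $\nu$-H\"older paths in $E$, and put $O_t=e^{tA}\xi+O^0_t$. With $(\J f)_t=\int_0^te^{(t-r)A}f_r\,dr$, the equation and its Galerkin approximations read
\begin{equation}\label{eq:mild}
X=O+\J F(X),\qquad X^n=P_nO+\J P_nF(X^n).
\end{equation}
The scheme $\X^{n,h}$ is defined by \eqref{eq:scheme}. We put $V=X-O$ and $V^n=X^n-P_nO$, and we define the \emph{consistency errors}
\begin{equation}\label{eq:defects}
R^n=\J P_n\big[F(X)-F(P_nX)\big],\qquad R^{n,h}=\J P_n\big[F(X^n)-F(X^n_{\fl\cdot})\big].
\end{equation}

Fix $\sigma'$ strictly between $\max\{\sigma,\vartheta\sigma+\rho\}$ and $1-\alpha$. Decreasing $\nu$, we may assume $\nu\le\min\{\sigma'-\sigma,\chi\}$. The usual smoothing estimates for $e^{tA}$ give
\begin{equation}\label{eq:smooth}
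\|\J f\|_{C^\theta([0,T];H_{\sigma'-\theta})}\le C\|f\|^*_{-\alpha}\qquad(0\le\theta\le\sigma').
\end{equation}
In particular, the right-hand side controls the norm of $\J f$ in $C^\nu([0,T];H_\sigma)$.

\subsection{Borell's inequality}

\begin{lemma}\label{lem:borell}
There is a random variable $\Theta\ge1$ with $\E e^{c\Theta^2}<\infty$ such that, almost surely, $\|O\|_{C^\nu([0,T];E)}\le C\Theta$ and there are $w\in C([0,T];E)$ and $g\in L^2(0,T;U)$ with
\[
O=w+\J Bg,\qquad \|w\|_E^*\le C,\qquad \|g\|_{L^2(0,T;U)}\le\Theta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:borell}]
The law of $O^0$ is a centered Gaussian measure on $C([0,T];E)$. The unit ball of its Cameron--Martin space is the compact set $\mathcal U=\{\J Bg\colon\|g\|_{L^2(0,T;U)}\le1\}$. Let $\mathcal A$ be a closed centered ball of $C([0,T];E)$ with $\P(O^0\in\mathcal A)\ge1/2$. Borell's inequality (see \cite{Borell} or \cite[Chapter~4]{Ledoux}) states that
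\[
\P(O^0\notin\mathcal A+j\,\mathcal U)\le e^{-j^2/2}\qquad(j\ge0).
\]
Let $\Theta$ be the least $j\in\N$ such that $O^0$ lies in the closed set $\mathcal A+j\,\mathcal U$ and $\|O^0\|_{C^\nu([0,T];E)}\le j$. The H\"older norm has Gaussian tails by Fernique's theorem, so $\Theta$ has Gaussian tails. It remains to add $e^{tA}\xi$ to the component in $\mathcal A$.
\end{proof}

From now on $G$ denotes a random variable of the form $\exp(C\Theta^a)$, where $C$ may change from line to line. Since $a<2$, \emph{every such $G$ has finite moments of all orders}. Until the end of Section~\ref{sec:pathwise} we argue for a fixed sample point, so $w$ and $g$ need not be chosen measurably.

\subsection{A priori bounds}

\begin{prop}\label{prop:apriori}
For every $n\in\N$ the Galerkin equation in \eqref{eq:mild} has a unique continuous solution. With $v^n=X^n-P_nw$ it satisfies
\[
\|X^n\|^*\le C\Theta,\qquad\int_0^T\|v^n_t\|_{1/2}^a\,dt\le C\Theta^a,\qquad
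\|F(X^n)\|^*_{-\alpha}+\|X^n\|_{C^\nu([0,T];E)}\le G .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
The function $v=v^n$ has to solve the ordinary differential equation $\dot v=Av+P_nF(v+P_nw)+P_nBg$, $v_0=0$, whose right-hand side is locally Lipschitz in $v$. We have $\|P_nw\|_E^*\le C$, and hence $\|F(P_nw)\|^*_{-1/2}\le C$. Applying \eqref{F3} to $F(v+P_nw)-F(P_nw)$, with $0$ in place of the function $v$ there, gives
\[
\tfrac12\tfrac{d}{dt}\|v\|^2\le-(1-\varphi)\|v\|_{1/2}^2+C\|v\|^2+C(1+\|g\|_U)\|v\|_{1/2}.
\]
By Young's inequality and Gronwall's lemma the solution is global and $(\|v\|^*)^2+\int_0^T\|v\|_{1/2}^2\,dt\le C\Theta^2$. This gives the first two bounds, and also $\|V^n\|^*\le C\Theta$.

Let $m=1+\|V^n\|^*_{\sigma'}$. Interpolation between $H$ and $H_{\sigma'}$ yields $\|X^n\|_E^*\le C\Theta m^{\sigma/\sigma'}$ and $\|X^n\|_\rho^*\le C\Theta m^{\rho/\sigma'}$. By \eqref{eq:smooth} and \eqref{F1},
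\[
m\le1+C\|F(X^n)\|^*_{-\alpha}\le C\Theta^{1+\vartheta}m^{(\vartheta\sigma+\rho)/\sigma'}.
\]
The exponent of $m$ is less than one. Hence $m$ and $\|F(X^n)\|_{-\alpha}^*$ are at most $C\Theta^C$, and the H\"older bound follows from \eqref{eq:smooth}.
\end{proof}

\section{Pathwise convergence}\label{sec:pathwise}

We remain in the setting of Section~\ref{setting}.

\subsection{A stability estimate}

\begin{lemma}\label{lem:stab}
Let $n\in\N$, $t_*\in(0,T]$, and $L\ge1$. Let $x,y\colon[0,t_*)\to P_nH$ be measurable with $\|x\|_E^*+\|y\|_E^*\le L$ and $\|x-X^n\|_E^*\le1$. Put $d=\J P_n[F(y)-F(x)]$ and $Z=\|y-x-d\|_\rho^*$. Then
\[
\|d\|_{C^\nu([0,t_*];H_\sigma)}\le L^CGZ .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
By \eqref{F1} and \eqref{eq:smooth} we have $\|d\|_E^*\le CL^C$, and so $\|F(y)-F(x+d)\|^*_{-1/2}\le CL^CZ$. Write $x=v^n+\tilde w$, where $\tilde w=P_nw+x-X^n$ satisfies $\|\tilde w\|_E^*\le C$. Applying \eqref{F3} to $F(x+d)-F(x)$ gives
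\[
\tfrac12\tfrac d{dt}\|d\|^2\le-(1-\varphi)\|d\|_{1/2}^2+C\big(1+\|v^n\|_{1/2}^a\big)\|d\|^2+CL^CZ\|d\|_{1/2}.
\]
Gronwall's lemma and Proposition~\ref{prop:apriori} yield $\|d\|^*\le L^CGZ$. Next, $m=\|d\|^*_{\sigma'}$ satisfies
\[
m\le C\|F(y)-F(x)\|_{-\alpha}^*\le CL^\vartheta\big(Z+\|d\|^*_\rho\big)\le CL^\vartheta\big(Z+(\|d\|^*)^{1-\rho/\sigma'}m^{\rho/\sigma'}\big).
\]
Young's inequality gives $m\le L^CGZ$. The same bound therefore holds for $\|F(y)-F(x)\|_{-\alpha}^*$, and \eqref{eq:smooth} finishes the proof.
\end{proof}

\subsection{Pathwise error estimates}

\begin{prop}\label{prop:space}
The equation $X=O+\J F(X)$ has a unique solution in $C([0,T];E)$. It satisfies $\|X\|^*\le C\Theta$, $\|X\|_{C^\nu([0,T];E)}\le G$, and
\[
\|P_nX-X^n-R^n\|_\sigma^*\le G\|R^n\|^*_\rho\qquad(n\in\N).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Let $m>n$ and apply Lemma~\ref{lem:stab} with $x=X^n$, $y=P_nX^m$, and $L=G$. Here $y-x-d$ equals $R=\J P_n[F(X^m)-F(P_nX^m)]$, so
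\begin{equation}\label{eq:cauchy}
\|P_nX^m-X^n-R\|_\sigma^*\le G\|R\|_\rho^* .
\end{equation}
By \eqref{F1}, $\|R\|_\rho^*\le G\|(I-P_n)X^m\|_\rho^*\le G\ell_n^{\rho-\varrho}$. Thus $(X^n)$ is Cauchy in $C([0,T];H_\rho)$. It is bounded in $E$, so $F(X^n)$ converges in $C([0,T];H_{-\alpha})$ and $V^n$ converges in $C([0,T];H_\sigma)$ to some $V$. By \eqref{F1}, $X=O+V$ solves the equation, and it inherits the bounds of Proposition~\ref{prop:apriori}. Uniqueness follows from \eqref{F1} and the singular Gronwall lemma. The argument for \eqref{eq:cauchy} applies to $X$ in place of $X^m$.
\end{proof}

\begin{prop}\label{prop:time}
For every $k\in\N$ there is a $G$ such that for all $n$ and $h$
\[
\|X^n-\X^{n,h}-R^{n,h}\|_\sigma^*\le G\big(\|R^{n,h}\|_\rho^*+h^k\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Write $\X=\X^{n,h}$, $R=R^{n,h}$, and $d=\X-X^n+R$. Then
\[
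d=\J P_n\big[\one_{\{\dots\}}F(\X_{\fl\cdot})-F(X^n_{\fl\cdot})\big],
\]
with the indicator from \eqref{eq:scheme}. Proposition~\ref{prop:apriori} gives $\|X^n-X^n_{\fl\cdot}\|_E^*+\|R\|_\sigma^*\le Gh^\nu$. Let $G_0=\exp(C_0\Theta^a)$, where $C_0$ is so large that $G_0\ge2G$ for each of the finitely many $G$ in Case~1. These $G$ do not depend on $C_0$.

\emph{Case 1: $G_0h^\nu\le1$.} We show by induction that $\|\X_{jh}-X^n_{jh}\|_E\le1$ at all grid points. For $j=0$ the difference vanishes. Assume the claim for $j\le J$ and let $t_*=\min\{(J+1)h,T\}$. For these $j$ we have $\|\X_{jh}\|_\varrho+\|P_nO_{jh}\|_\varrho\le G\le h^{-\chi}$, so the indicator equals one on $[0,t_*)$. Apply Lemma~\ref{lem:stab} with $x=X^n_{\fl\cdot}$, $y=\X_{\fl\cdot}$, and $L=G$. Since $y-x-d=d_{\fl\cdot}-d-R_{\fl\cdot}$, the lemma gives
\[
Z\le Gh^\nu Z+\|R\|_\rho^*\le\tfrac12Z+\|R\|_\rho^* .
\]
Using the lemma once more, we get $\|d_t\|_\sigma\le G\|R\|_\rho^*$ on $[0,t_*]$. In particular $\|\X_t-X^n_t\|_E\le Gh^\nu\le1$ on $[0,t_*]$. This closes the induction and proves the estimate.

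\emph{Case 2: $G_0h^\nu>1$.} The truncation, \eqref{F2}, and $\sigma<1-\alpha'$ give $\|d\|_\sigma^*\le Gh^{-C}$. Since $h^{-1}<G_0^{1/\nu}$, this is at most $G\,G_0^{(C+k)/\nu}h^k$.
\end{proof}

\section{Strong convergence}\label{sec:strong}

The random constants in Section~\ref{sec:pathwise} have all moments. The pathwise estimates therefore yield the main abstract result.

\begin{theorem}\label{thm:main}
Assume the setting of Section~\ref{setting}, and let $0<p<q<\infty$ and $k\in\N$.
\begin{enumerate}[(i)]
\item There is an adapted process $X$ with continuous paths in $E$, unique up to indistinguishability, which solves \eqref{eq:mild}. It satisfies $\E\exp(c\sup_t\|X_t\|^2)<\infty$. The norms of $X$ and $X^n$ in $C^\nu([0,T];E)$ have moments of all orders, bounded uniformly in $n$.
\item For all $n\in\N$ and $h\in(0,1]$,
\[
\Big\|\,\|P_nX-\X^{n,h}-R^n-R^{n,h}\|_\sigma^*\Big\|_{L^p}\le C\Big(\big\|\,\|R^n\|_\rho^*\big\|_{L^q}+\big\|\,\|R^{n,h}\|_\rho^*\big\|_{L^q}+h^k\Big).
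\]
\item Let $\theta\in(0,\varrho-\rho]$ be such that $O^0$ has $\theta$-H\"older paths in $H_\rho$; the choice $\theta=\min\{\nu,\varrho-\rho\}$ is always possible. Then for all $n\in\N$ and $h\in(0,1]$,
\[
\Big(\E\sup_{t\le T}\|X_t-\X^{n,h}_t\|_\rho^p\Big)^{1/p}\le C\big(\ell_n^{\rho-\varrho}+h^\theta\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) follows from Lemma~\ref{lem:borell} and Propositions~\ref{prop:apriori} and~\ref{prop:space}; the process $X$ is adapted because it is the limit of the $X^n$. For (ii), add the estimates of Propositions~\ref{prop:space} and~\ref{prop:time} and use H\"older's inequality. For (iii), note that \eqref{F1} and \eqref{eq:smooth} give
\[
\|(I-P_n)X\|_\rho^*+\|R^n\|_\rho^*\le G\ell_n^{\rho-\varrho},\qquad
\|R^{n,h}\|_\rho^*\le Gh^\theta\big(1+\|O^0\|_{C^\theta([0,T];H_\rho)}\big).
\]
The last norm has all moments by Fernique's theorem, so (ii) applies.
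\end{proof}

\section{Stochastic Kuramoto--Sivashinsky and Burgers equations}\label{sec:KS}

\subsection{Setting}\label{setting:KS}

Let $H=U=L^2(\R/\Z;\R)$, $\eta>0$, $\kappa\in\R$, and $F(u)=\eta u-\frac\kappa2(u^2)'$. Let
\[
A=-\partial_x^4-\partial_x^2-\eta,\quad\mu=4\quad\text{(K-S)},\qquad\text{or}\qquad
A=\partial_x^2-\eta,\quad\mu=2\quad\text{(Burgers)}.
\]
Write $\hat u(k)$, $k\in\Z$, for the Fourier coefficients. The symbol $-\lambda_k$ of $A$ satisfies $\lambda_k\asymp(1+|k|)^\mu$, and $\lambda_k$ increases with $|k|$. Thus $H_r$ is the Sobolev space $H^{\mu r}$. For $j\in[0,\infty]$ let $P_j$ be the projection onto the frequencies $|k|\le j$.

In Sections~\ref{sec:conv}--\ref{sec:lower} we also assume the following. Let $s\in(0,\mu/2)$ and $\gamma=\frac{\mu-1}2-s$, so that $\gamma>-\frac12$. Let $\xi\in H^{\max\{1,s\}}$, $\varrho\in(0,s/\mu)$, and $\chi>0$. Let $B$ be a Fourier multiplier whose symbol satisfies $b_{-k}=\overline{b_k}$ and $|b_k|\le C(1+|k|)^\gamma$. Equation \eqref{eq:KS} has $\mu=4$, $s=\frac12$, and the white-noise Burgers equation has $\mu=2$, $s=\frac12$. With $K=h^{-1/\mu}$ we define
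\begin{equation}\label{eq:eps}
\eps(h)^2=h^2\sum_{1\le m\le K}m^{1-2s}+hK^{-1-4s}.
\end{equation}
Evaluating the sum gives the table in the introduction. In all cases $\eps(h)\lesssim h^{1/2}$.

The letters $N,L$ denote dyadic numbers $1,2,4,\dots$ until Section~\ref{sec:lower}. We put $\Delta_1=P_1$ and $\Delta_N=P_N-P_{N/2}$ for $N\ge2$. We shall use that
\begin{equation}\label{eq:dyadic}
\|\J\Delta_Nf\|^*\lesssim N^{-\mu}\|f\|^*,\qquad\sum_LL^{2-2s}\min\{h,L^{-\mu}\}^2\lesssim\eps(h)^2 .
\end{equation}
For a process $Z$ we write $\nn Z_p=\big\|\,\|Z\|^*\big\|_{L^p}$ and $\nn Z_{p,\infty}=\big\|\,\|Z\|_{L^\infty}^*\big\|_{L^p}$, where $L^\infty$ refers to the torus. Upper bounds in these norms are claimed for all finite $p$. It is therefore enough to prove them for large $p$, and products can be estimated by H\"older's inequality.

\subsection{Properties of the nonlinearity}

\begin{lemma}\label{lem:F}
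Condition \eqref{F3} holds with $\varphi=\frac12$ and $a=\frac43$ for every $E\subseteq H$. Moreover, for $\varsigma\in(0,\frac14]$,
\begin{align}
\|F(u)-F(v)\|_{H^{-1}}&\lesssim(1+\|u\|_{L^\infty}+\|v\|_{L^\infty})\|u-v\|,\label{eq:Fa}\\
\|F(u)-F(v)\|_{H^{-7/4}}&\lesssim(1+\|u\|+\|v\|)\|u-v\|,\label{eq:Fb}\\
\|F(u)\|_{H^{2\varsigma-3/2}}&\lesssim(1+\|u\|_{H^\varsigma})^2.\label{eq:Fc}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
The three displayed bounds follow from H\"older's inequality and the Sobolev embeddings. For \eqref{F3}, integration by parts and $\|d\|_{L^\infty}^2\lesssim\|d\|\,\|d\|_{H^1}$ give
\begin{align*}
\langle d,F(v+w+d)-F(v+w)\rangle&=\eta\|d\|^2+\kappa\langle d',wd\rangle-\tfrac\kappa2\langle v',d^2\rangle\\
&\lesssim\|d\|^2+\|w\|\,\|d\|^{1/2}\|d\|_{H^1}^{3/2}+\|v\|_{H^1}\|d\|^{3/2}\|d\|_{H^1}^{1/2}.
\end{align*}
Since $H_{1/2}\subseteq H^1$, Young's inequality bounds the left-hand side by $\frac12\|d\|_{1/2}^2+C(1+\|w\|^4+\|v\|_{1/2}^{4/3})\|d\|^2$.
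\end{proof}

By \eqref{eq:Fb}, mild solutions are unique in $C([0,T];H)$, so $X$ does not depend on the choice of $E$. The next result contains \cite[Corollary~5.10]{HJS}. It does not require translation invariance.

\begin{cor}\label{cor:general}
Let $\mu=4$, $\beta\in(0,\frac12)$, $\varrho\in(0,\beta/2)$, $\chi>0$, and $\xi\in H^1$, and let $B\colon H\to H_{(\beta-1)/2}$ be any Hilbert--Schmidt operator. Then $\nn{X-\X^{n,h}}_p\lesssim n^{-4\varrho}+h^\varrho$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
It\^o's isometry and Kolmogorov's criterion show that $O^0$ has $\theta$-H\"older paths in $H_r$ whenever $r\ge0$ and $r+\theta<\beta/2$. By Lemma~\ref{lem:F}, Theorem~\ref{thm:main}(iii) applies with $E=H_\varrho$, $\sigma=\theta=\varrho$, $\rho=0$, $\vartheta=1$, and $\alpha=\alpha'=\frac12$.
\end{proof}

\subsection{Properties of stochastic convolutions}\label{sec:conv}

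Let $E$ be the space of $u\in H_\varrho$ with uniformly convergent Fourier series, with the norm $\|u\|_\varrho+\sup_j\|P_ju\|_{L^\infty}$. The $P_j$ are contractions on $E$. We check the setting of Section~\ref{setting} with $\rho=0$, $\vartheta=1$, and $\alpha=\frac12$. Condition \eqref{F1} follows from \eqref{eq:Fa}.
\begin{itemize}
\item For $\mu=4$ take $\alpha'=\frac12$ and $\max\{\frac18,\varrho\}<\sigma<\frac14\max\{1,s\}$. Then \eqref{F2} follows from \eqref{eq:Fb}.
\item For $\mu=2$ take $\varsigma=\min\{2\varrho,\frac14\}$, $\alpha'=\frac34-\varsigma$, and $\max\{\frac14,\varrho\}<\sigma<\frac14+\varsigma$. Then \eqref{F2} follows from \eqref{eq:Fc}.
\end{itemize}
In both cases $H_\sigma\subseteq E$. Since $|b_k|^2/\lambda_k\lesssim(1+|k|)^{-1-2s}$, Kolmogorov's criterion shows that $O^0$ is H\"older continuous in $H_\varrho$ and jointly H\"older continuous in time and space. The partial Fourier sums of a H\"older function converge uniformly and are bounded by a multiple of its H\"older norm. Hence $O^0$ has H\"older paths in $E$, and Theorem~\ref{thm:main} applies. We put $X^\infty=X$ and $V^\infty=V$.

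For estimates in $L^\infty$ we use Bernstein's inequality and the bound
\begin{equation}\label{eq:Linf}
\|P_N\|_{L(L^\infty)}+e^{cN^\mu t}\|e^{tA}P_j\Delta_N\|_{L(L^\infty)}\lesssim\log(2N).
\end{equation}
It follows by summation by parts from the monotonicity of $\lambda_k$ and the logarithmic growth of the Lebesgue constants.

Item (ii) of the next lemma allows us to take suprema in time without a logarithmic loss.

\begin{lemma}\label{lem:max}
Let $\iota>0$ and let $p$ be sufficiently large. Let $\Gamma$ be a predictable process with values in the operators from $H$ to $\Delta_NH$. Let $\Lambda_{\rm HS}$ and $\Lambda_{\rm op}$ be the $L^p$-norms of the suprema in time of its Hilbert--Schmidt and operator norms, and assume that they are finite. Put $Z_t=\int_0^te^{(t-r)A}\Gamma_r\,dW_r$.
\begin{enumerate}[(i)]
\item If $\lambda\ge\eta$ and $Y$ is a continuous scalar semimartingale with $Y_0=0$ and $\|Y_t-Y_r\|_{L^p}\le\Lambda|t-r|^{1/2}$, then $\big\|\sup_t|\int_0^te^{-\lambda(t-r)}dY_r|\big\|_{L^p}\lesssim\lambda^{\iota-1/2}\Lambda$.
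\item $\nn Z_p\lesssim N^{-\mu/2}(\Lambda_{\rm HS}+N^\iota\Lambda_{\rm op})$.
\item $\nn Z_{p,\infty}\lesssim N^{(1-\mu)/2+\iota}\Lambda_{\rm op}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
(i) We may assume $\iota<\frac12$. By Kolmogorov's criterion, the $(\frac12-\iota)$-H\"older norm of $Y$ has $L^p$-norm at most $C\Lambda$. The claim follows from
\begin{equation}\label{eq:parts}
\int_0^te^{-\lambda(t-r)}dY_r=e^{-\lambda t}Y_t+\int_0^t\lambda e^{-\lambda(t-r)}(Y_t-Y_r)\,dr .
\end{equation}

(ii) Let $\lambda\asymp N^\mu$ be the least eigenvalue of $-A$ on $\Delta_NH$ and let $Y_t=\int_0^t\langle Z_r,\Gamma_r\,dW_r\rangle$. It\^o's formula for $e^{2\lambda t}\|Z_t\|^2$ gives
\[
\|Z_t\|^2\le\frac1{2\lambda}\sup_r\|\Gamma_r\|_{\rm HS}^2+2\int_0^te^{-2\lambda(t-r)}dY_r .
\]
By the Burkholder--Davis--Gundy (BDG) inequality, $\nn Z_p$ is finite and $\|Y_t-Y_r\|_{L^{p/2}}\lesssim\nn Z_p\Lambda_{\rm op}|t-r|^{1/2}$. Item (i) now yields $\nn Z_p^2\lesssim N^{-\mu}\Lambda_{\rm HS}^2+N^{\iota-\mu/2}\Lambda_{\rm op}\nn Z_p$, which implies (ii).

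(iii) Let $Y_t=\int_0^t\Gamma_r\,dW_r$. Point evaluations on $\Delta_NH$ have norm at most $CN^{1/2}$. Apply BDG at each point and use $\|u\|_{L^\infty}\lesssim N^{1/p}\|u\|_{L^p(\R/\Z)}$ on $\Delta_NH$. This gives
\[
\|Y_t-Y_r\|_{L^p(\P;L^\infty)}\lesssim N^{1/2+1/p}\Lambda_{\rm op}|t-r|^{1/2}.
\]
Now argue as in (i), with $-A$ in place of $\lambda$ in \eqref{eq:parts}, and use \eqref{eq:Linf}.
\end{proof}

\begin{lemma}\label{lem:reg}
Uniformly in $n\in\N\cup\{\infty\}$ and $j\in[0,\infty]$,
\[
\nn{\Delta_NO}_p+\nn{\Delta_NX^n}_p\lesssim N^{-s},\qquad
\nn{\Delta_NF(P_jX^n)}_p\lesssim N^{1-s},\qquad
\nn{\Delta_NV^n}_p\lesssim N^{1-\mu-s}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The bound for $O$ follows from $\xi\in H^s$ and Lemma~\ref{lem:max}(ii) with $\Gamma=\Delta_NB$, for which $\Lambda_{\rm op}\lesssim N^\gamma$ and $\Lambda_{\rm HS}\lesssim N^{\gamma+1/2}=N^{\mu/2-s}$. Theorem~\ref{thm:main}(i), \eqref{eq:Fa}, and \eqref{eq:dyadic} give $\nn{\Delta_NV^n}_p\lesssim N^{1-\mu}\le N^{-s}$. This proves the bound for $X^n$. For $N\ge2$ we have
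\[
\Delta_N(u^2)=\Delta_N\big[(u-P_{N/4}u)(u+P_{N/4}u)\big],
\]
so $\|\Delta_N(u^2)\|\le2\|u\|_E\|u-P_{N/4}u\|$. Taking $u=P_jX^n$ gives the bound for $F$; the case $N=1$ is contained in \eqref{eq:Fa}. The last bound follows from \eqref{eq:dyadic}.
\end{proof}

\subsection{The consistency errors}

We begin with the interactions in which two high frequencies produce a low one.

\begin{lemma}\label{lem:hh}
Let $n\in\N\cup\{\infty\}$. For each $m\in\Z$ with $1\le|m|\le K$ let $I_m$ be a set of pairs $(k,l)\in\Z^2$ with $k+l=m$ and $\max\{|k|,|l|\}\ge2|m|$, and put $f^m=\sum_{(k,l)\in I_m}\hat X^n(k)\hat X^n(l)$. Consider either of the cases
\begin{enumerate}[(a)]
\item $g^m=f^m-f^m_{\fl\cdot}$;
\item $g^m=f^m$, and $\max\{|k|,|l|\}\ge K$ on $I_m$.
\end{enumerate}
Then $\eps_m=\big\|\sup_t|m\int_0^te^{-\lambda_m(t-r)}g^m_r\,dr|\big\|_{L^p}$ satisfies $\sum_m\eps_m^2\lesssim\eps(h)^2$. If $s=\frac12$, then also $\sum_m\eps_m\lesssim h^{-\iota}\eps(h)$ for every $\iota>0$.
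\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hh}]
The series for $f^m$ converges uniformly in time, so by Fatou's lemma we may assume that $I_m$ is finite. We may also assume $|k|,|l|\le n$ on $I_m$. Write $D=F(X^n)$ and $f^{kl}=\hat X^n(k)\hat X^n(l)$. Since $k+l\ne0$, the complex Brownian motions $\hat W(k)$ and $\hat W(l)$ have zero covariation. Hence $df^{kl}=-(\lambda_k+\lambda_l)f^{kl}\,d\tau+dY^{kl}$, where
\[
dY^{kl}=\big[\hat X^n(k)\hat D(l)+\hat X^n(l)\hat D(k)\big]d\tau+\hat X^n(k)b_l\,d\hat W(l)+\hat X^n(l)b_k\,d\hat W(k).
\]
Variation of constants gives
\begin{equation}\label{eq:rep}
g^m_r=\sum_{(k,l)\in I_m}\Big(q^{kl}(r,0)\,\hat\xi(k)\hat\xi(l)+\int_0^Tq^{kl}(r,\tau)\,dY^{kl}_\tau\Big).
\end{equation}
In case (b) the kernel is $q^{kl}(r,\tau)=\one_{\tau\le r}e^{-(\lambda_k+\lambda_l)(r-\tau)}$. In case (a) one subtracts from this its value at $\fl r$.

Group the pairs according to the dyadic $L$ with $L/2<\max\{|k|,|l|\}\le L$. Then $L\ge2|m|$, and both $|k|$ and $|l|$ lie in $(L/4,L]$. On such a group $|q^{kl}|\le q_L$, where in case (a)
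\[
q_L(r,\tau)=\one_{\fl r<\tau\le r}\,e^{-cL^\mu(r-\tau)}+C\min\{1,hL^\mu\}\,\one_{\tau\le\fl r}\,e^{-cL^\mu(\fl r-\tau)},
\]
and in case (b) $q_L(r,\tau)=\one_{\tau\le r}e^{-cL^\mu(r-\tau)}$ with $L\ge K$. In both cases
\begin{equation}\label{eq:schur}
\sup_\tau\int_0^Tq_L(r,\tau)\,dr\lesssim h,\qquad\sup_r\int_0^Tq_L(r,\tau)\,d\tau\lesssim\min\{h,L^{-\mu}\}.
\end{equation}
We estimate the three contributions of \eqref{eq:rep} to $\eps_m$.

The initial values contribute at most $C|m|h\sum_{|k|\ge|m|}|\hat\xi(k)|^2\lesssim h/|m|$.

For the drift, the Cauchy--Schwarz inequality within each group, Lemma~\ref{lem:reg}, and \eqref{eq:schur} give the bound
\[
C|m|^{1-\mu}\sum_L\min\{h,L^{-\mu}\}\,L^{-s}L^{1-s}\lesssim\eps(h)/|m|.
\]
Here the last step uses Cauchy--Schwarz in $L$ and \eqref{eq:dyadic}.

Let $S_t$ be the integral over $r\in[0,t]$ of the stochastic part of \eqref{eq:rep}. For $t'<t$, \eqref{eq:schur} shows that $\psi_L(\tau)=\int_{t'}^tq_L(r,\tau)\,dr$ satisfies
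\[
\int_0^T\psi_L^2\,d\tau\le\sup_\tau\psi_L\int_0^T\psi_L\,d\tau\lesssim(t-t')\,h\min\{h,L^{-\mu}\}.
\]
Each $l$ occurs in at most one pair of $I_m$, and so does each $k$. The stochastic Fubini theorem, BDG, and Lemma~\ref{lem:reg} therefore give
\[
\|S_t-S_{t'}\|_{L^p}^2\lesssim(t-t')\sum_{L\ge|m|}h\min\{h,L^{-\mu}\}\,L^{2\gamma}L^{-2s}.
\]
We apply Lemma~\ref{lem:max}(i) to $S$ and collect the terms. For every $\iota>0$ this yields
\begin{equation}\label{eq:mode}
\eps_m^2\lesssim m^{-2}\eps(h)^2+|m|^{2-\mu+\iota}\sum_{L\ge|m|}h\min\{h,L^{-\mu}\}\,L^{\mu-1-4s}.
\end{equation}

It remains to sum the last term over $m$. Take $\iota<\min\{1,2s\}$. If $\mu=4$, then $\sum_m|m|^{\iota-2}<\infty$ and we obtain
\[
C\Big(h^2\sum_{L\le K}L^{3-4s}+hK^{-1-4s}\Big)\lesssim\eps(h)^2 .
\]
Indeed, for $s\le\frac12$ the two terms have the same order, and for $s\ge\frac12$ we have $L^{3-4s}\le L^{2-2s}$. If $\mu=2$, we obtain $C\big(h^2\sum_{L\le K}L^{2-4s+\iota}+hK^{\iota-4s}\big)\lesssim h^2K^{2-2s}\lesssim\eps(h)^2$.

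Finally, for $s=\frac12$ the sum over $L$ in \eqref{eq:mode} is at most $Ch^2K|m|^{\mu-4}$, and $h^2K\asymp\eps(h)^2$. Thus $\eps_m\lesssim|m|^{\iota/2-1}\eps(h)$, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop:cons}
For all $n\in\N$ and $h\in(0,1]$ we have $\nn{R^{n,h}}_p\lesssim\eps(h)$ and $\nn{R^n}_p+\nn{(I-P_n)V}_p\lesssim\eps(n^{-\mu})$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
By orthogonality, $\nn Z_p^2\le\sum_N\nn{\Delta_NZ}_p^2$ for $p\ge2$, and the same holds for single Fourier modes.

\emph{Step 1: high frequencies of $R^{n,h}$.} Lemma~\ref{lem:reg} and \eqref{eq:dyadic} give $\nn{\Delta_NR^{n,h}}_p\lesssim N^{1-\mu-s}$. The sum of the squares over $N>K$ is at most $C\eps(h)^2$.

\emph{Step 2: low frequencies of $R^{n,h}$.} For $N\le K$ put $Y=P_{2N}X^n$ and $Z=P_n\Delta_NF(Y)$. Then
\[
P_n\Delta_NF(X^n)=Z-\tfrac\kappa2P_n\Delta_N\big((X^n)^2-Y^2\big)'.
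\]
The $m$-th Fourier coefficient of $(X^n)^2-Y^2$ is the sum of $\hat X^n(k)\hat X^n(l)$ over $k+l=m$ with $\max\{|k|,|l|\}>2N$. By Lemma~\ref{lem:hh}(a), these terms, for all $N\le K$ together, contribute at most $C\eps(h)$ to $\nn{R^{n,h}}_p$. By \eqref{eq:dyadic} it remains to prove
\begin{equation}\label{eq:low}
\nn{\J(Z-Z_{\fl\cdot})}_p\lesssim hN^{1-s}.
\end{equation}

Let $\mathcal Du=P_n\Delta_N[\eta u-\kappa(Yu)']$. The norm of $\mathcal D$ on $H$ is at most $CN(1+\|X^n\|_E)$. The It\^o correction of $Y^2$ is constant in space and is removed by the derivative. Therefore $dZ=\zeta\,dt+\Gamma\,dW$ with
\[
\zeta=\mathcal D\big[AY+P_{2N}P_nF(X^n)\big],\qquad\Gamma=\mathcal DP_{2N}P_nB .
\]
Lemma~\ref{lem:reg}, \eqref{eq:Fa}, and $s<\mu-1$ give $\nn Z_p\lesssim N^{1-s}$ and $\nn\zeta_p\lesssim N^{1+\mu-s}$. Moreover, $\Gamma$ has $\Lambda_{\rm HS}\lesssim N^{1+\mu/2-s}$ and $\Lambda_{\rm op}\lesssim N^{1+\max\{\gamma,0\}}$, and $\max\{\gamma,0\}<\mu/2-s$.

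Put $\varpi_t=\fl t+h-t\in(0,h]$ and $Q_t=\varpi_t(Z_t-Z_{\fl t})$. The process $Q$ is continuous, $Q_0=0$, and $(Z_t-Z_{\fl t})\,dt=\varpi_t\,dZ_t-dQ_t$. Hence
\begin{equation}\label{eq:Q}
\J(Z-Z_{\fl\cdot})_t=\J(\varpi\zeta)_t+\int_0^te^{(t-r)A}\varpi_r\Gamma_r\,dW_r-Q_t-\J(AQ)_t .
\end{equation}
Each of the four terms has norm at most $ChN^{1-s}$, by \eqref{eq:dyadic} and Lemma~\ref{lem:max}(ii). This proves \eqref{eq:low}.

\emph{Step 3: the spatial terms.} Lemma~\ref{lem:reg} gives $\nn{(I-P_n)V}_p\lesssim n^{1-\mu-s}\lesssim\eps(n^{-\mu})$ and $\nn{X^2-(P_nX)^2}_p\lesssim n^{-s}$. Since $R^n=-\frac\kappa2\J P_n(X^2-(P_nX)^2)'$, the frequencies $n/2<|m|\le n$ of $R^n$ contribute at most $Cn^{1-\mu-s}$. The frequencies $1\le|m|\le n/2$ involve only pairs with $\max\{|k|,|l|\}>n$. They are covered by Lemma~\ref{lem:hh}(b), applied to $X^\infty$ with $h=n^{-\mu}$.
\end{proof}

\subsection{Strong convergence}

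\begin{theorem}\label{thm:upper}
Assume the setting of Section~\ref{setting:KS} and let $p\in(0,\infty)$. For all $n\in\N$ and $h\in(0,1]$,
\begin{align}
\nn{X-\X^{n,h}-(I-P_n)O}_p&\lesssim\eps(h)+\eps(n^{-\mu}),\label{eq:super}\\
\nn{X-\X^{n,h}}_p&\lesssim\eps(h)+n^{-s}.\label{eq:upper}
\end{align}
If $s=\frac12$, then for every $\iota>0$ also
\begin{equation}\label{eq:sup}
\nn{X-\X^{n,h}}_{p,\infty}\lesssim h^{1-1/(2\mu)-\iota}+n^{-1/2+\iota}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $X-\X^{n,h}-(I-P_n)O=(I-P_n)V+(P_nX-\X^{n,h})$. Thus \eqref{eq:super} follows from Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:cons}. It implies \eqref{eq:upper}, because $\nn{(I-P_n)O}_p\lesssim n^{-s}$ and $\eps(n^{-\mu})\lesssim n^{-\mu/2}$.

Now let $s=\frac12$. Then $\gamma=\mu/2-1\ge0$ and $\eps(h)\asymp h^{1-1/(2\mu)}$. Since $H_\sigma\subseteq L^\infty$, Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:cons} reduce \eqref{eq:sup} to bounds for $(I-P_n)X$, $R^n$, and $R^{n,h}$ in $\nn\cdot_{p,\infty}$.

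Lemma~\ref{lem:max}(iii) and $\xi\in H^1$ give $\nn{\Delta_NO}_{p,\infty}\lesssim N^{\iota-1/2}$. Lemma~\ref{lem:reg} and the inequality $\|\Delta_Nu\|_{L^\infty}\lesssim N^{1/2}\|u\|$ give the same for $V^n$. With \eqref{eq:Linf} and the product identity in the proof of Lemma~\ref{lem:reg}, all bounds of that lemma follow in $\nn\cdot_{p,\infty}$ with an extra factor $N^\iota$. So does the first bound in \eqref{eq:dyadic}. In particular $\nn{(I-P_n)X}_{p,\infty}\lesssim n^{\iota-1/2}$, and \eqref{eq:Fa} and \eqref{eq:smooth} give $\nn{R^n}_{p,\infty}\lesssim n^{-1/2}$.

For $R^{n,h}$ we follow the proof of Proposition~\ref{prop:cons} and add the blocks by the triangle inequality. The blocks $N>K$ contribute at most $CK^{1/2-\mu+\iota}$. The terms treated by Lemma~\ref{lem:hh} contribute at most $C\sum_m\eps_m\lesssim h^{-\iota}\eps(h)$. The operator $\mathcal D$ has norm at most $CN^{1+\iota}(1+\|X^n\|_E)$ on $L^\infty$, so the three non-stochastic terms in \eqref{eq:Q} are at most $ChN^{1/2+\iota}$. By Lemma~\ref{lem:max}(iii) the stochastic integral is at most $ChN^{(1-\mu)/2+\iota}N^{1+\gamma}=ChN^{1/2+\iota}$. Summing over $N\le K$ proves \eqref{eq:sup}, as $\iota$ is arbitrary.
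\end{proof}

\subsection{Lower bounds}\label{sec:lower}

In this subsection we assume in addition that $\kappa\ne0$ and that $|b_k|\ge c|k|^\gamma$ for $k\ne0$. Then the covariance of $O_T$ has eigenvalues of order $|k|^{-1-2s}$, $k\neq0$. For a $\sigma$-algebra $\G$ let $\mathsf e_p(\G)$ be the infimum of $(\E\|X_T-Y\|^p)^{1/p}$ over all $\G$-measurable $H$-valued $Y$.

\begin{lemma}\label{lem:lower}
For all $M\in\N$ with $h=T/M\le1$ we have $\mathsf e_2\big(\sigma(O_h,\dots,O_{Mh})\big)\gtrsim\eps(h)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Refining the grid enlarges the $\sigma$-algebra, so it suffices to treat small $h$. Let $\delta\le\min\{1,T\}$ be a positive multiple of $h$, to be chosen below, and let $t_*=T-\delta$. Let $\G$ be generated by $O_h,\dots,O_{Mh}$ and by the path of $O$ on $[0,t_*]$. We bound $\mathsf e_2(\G)$ from below, with constants that do not depend on $\delta$. For $r\in[t_*,T]$ write
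\[
X_r=Z_r+\Xi_r+e_r,\quad Z_r=\E[X_r|\G],\quad\Xi_r=O_r-\E[O_r|\G],\quad e_r=V_r-\E[V_r|\G].
\]

\emph{Step 1: reduction to a Gaussian polynomial.} The random variable $\X^{n,h}_r-P_nO_r$ is $\G$-measurable. Taking $n$ large in \eqref{eq:super} therefore gives $\|e_r\|_{L^4(\P;H)}\lesssim\eps(h)$. By Jensen's inequality, $\|e_r\|_{L^4(\P;E)}\lesssim1$. So \eqref{eq:Fa} yields $\|F(X_r)-F(Z_r+\Xi_r)\|_{L^2(\P;H^{-1})}\lesssim\eps(h)$. We insert this into
\[
X_T=O_T+e^{\delta A}V_{t_*}+\int_{t_*}^Te^{(T-r)A}F(X_r)\,dr .
\]
Up to a $\G$-measurable term and a remainder of norm at most $C\delta^{1-1/\mu}\eps(h)$ in $L^2(\P;H)$, we find that $X_T$ equals $S_1+S_2$, where
\[
S_1=\int_{t_*}^Te^{(T-r)A}\big[\eta\Xi_r-\kappa(Z_r\Xi_r)'\big]dr,\qquad
S_2=-\frac\kappa2\int_{t_*}^Te^{(T-r)A}(\Xi_r^2)'\,dr .
\]
The process $\Xi$ is centered, Gaussian, independent of $\G$, and stationary in space. Hence $\E[S_1|\G]=\E[S_2|\G]=0$. Moreover $S_1$ and $S_2$ are orthogonal, since one is odd and the other even in $\Xi$. Thus
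\begin{equation}\label{eq:red}
\mathsf e_2(\G)\ge\big(\E\|S_1\|^2+\E\|S_2\|^2\big)^{1/2}-C\delta^{1-1/\mu}\eps(h).
\end{equation}

\emph{Step 2: the bridges.} By the Markov property, $\Xi$ consists of independent Ornstein--Uhlenbeck bridges on the $\delta/h$ last grid intervals. We have $\E\big[\hat\Xi_r(k)\overline{\hat\Xi_{r'}(l)}\big]=\one_{k=l}\,\mathsf c_k(r,r')$. Here $\mathsf c_k$ vanishes unless $r$ and $r'$ lie in the same grid interval, and for $ih\le r\le r'\le(i+1)h$
\[
\mathsf c_k(r,r')=|b_k|^2\,\frac{\sinh(\lambda_k(r-ih))\,\sinh(\lambda_k((i+1)h-r'))}{\lambda_k\sinh(\lambda_kh)} .
\]
In particular $\mathsf c_k\ge0$. If $1\le|k|\le K$ and $r,r'$ lie in the middle half of one interval, then $\mathsf c_k(r,r')\gtrsim h|k|^{2\gamma}$.

\emph{Step 3: the quadratic term.} We apply Wick's formula to the first Fourier coefficient and keep only $K/2\le k\le K$. This gives
\begin{align*}
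\E\|S_2\|^2&\gtrsim\sum_k\iint_{[t_*,T]^2}\mathsf c_k(r,r')\,\mathsf c_{1-k}(r,r')\,dr\,dr'\\
&\gtrsim K\cdot\frac\delta h\cdot h^2\cdot(hK^{2\gamma})^2=\delta hK^{-1-4s}.
\end{align*}

\emph{Step 4: the linear term.} The standard deviation of $\hat O_T(j)$ has order $j^{-1/2-s}$, while $\|\hat V_T(j)\|_{L^2}\lesssim j^{1-\mu-s}$. We can therefore fix $j\in\N$ with $\E|\hat X_T(j)|^2>0$. Since $X_{t_*}$ is $\G$-measurable, Theorem~\ref{thm:main}(i) gives $\|\hat Z_r(j)-\hat X_T(j)\|_{L^2}\lesssim\delta^\nu$. For small $\delta$ it follows that
\[
\operatorname{Re}\E\big[\hat Z_r(j)\overline{\hat Z_{r'}(j)}\big]\ge c\qquad(r,r'\in[t_*,T]).
\]
In $\hat S_1(m)$ the contributions of distinct modes of $\Xi$ are orthogonal. For $2j\le m\le K$ we keep only the mode $m-j$ and obtain
\begin{align*}
\E|\hat S_1(m)|^2&\gtrsim m^2\iint_{[t_*,T]^2}e^{-\lambda_m(2T-r-r')}\,\mathsf c_{m-j}(r,r')\,dr\,dr'\\
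&\gtrsim m^{2+2\gamma}h^3\sum_{i=1}^{\delta/h}e^{-2\lambda_mih}\gtrsim h^2m^{1-2s}\min\{1,\delta m^\mu\}.
\end{align*}

\emph{Step 5: choice of $\delta$.} If $\mu=4$, then Steps 3 and 4 give $\E\|S_1\|^2+\E\|S_2\|^2\gtrsim\delta\eps(h)^2$. By \eqref{eq:red}, $\mathsf e_2(\G)\ge(c\delta^{1/2}-C\delta^{3/4})\eps(h)$. If $\mu=2$, then the modes $K/2\le m\le K$ in Step 4 give $\E\|S_1\|^2\gtrsim h^2K^{2-2s}\asymp\eps(h)^2$, since $\delta\ge h$. Hence $\mathsf e_2(\G)\ge(c-C\delta^{1/2})\eps(h)$. In both cases we fix a small $\delta_0$ and, for $h\le\delta_0/2$, choose $\delta\in[\delta_0/2,\delta_0]$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $p\in(0,\infty)$. For all $n,M\in\N$ with $h=T/M\le1$, the $\sigma$-algebra $\G_{n,h}=\sigma(P_nO_h,\dots,P_nO_{Mh})$ satisfies
\[
\mathsf e_p(\G_{n,h})\asymp\nn{X-\X^{n,h}}_p\asymp n^{-s}+\eps(h).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
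Put $\Lambda=n^{-s}+\eps(h)$. Since $\X^{n,h}_T$ is $\G_{n,h}$-measurable, \eqref{eq:upper} leaves only $\mathsf e_p(\G_{n,h})\gtrsim\Lambda$ to prove.

The variable $(I-P_n)O_T$ is independent of $\G_{n,h}$, and its standard deviation has order $n^{-s}$. On the other hand $\nn{(I-P_n)V}_2\lesssim n^{1-\mu-s}$. Hence $\mathsf e_2(\G_{n,h})\gtrsim n^{-s}$ for large $n$, and by monotonicity for all $n$. Together with Lemma~\ref{lem:lower}, this settles the case $p\ge2$.

Let $p<2$. On an extension of the probability space let $X_T'$ be a conditionally independent copy of $X_T$ given $\G_{n,h}$, and put $D=\|X_T-X_T'\|$. Then $\|D\|_{L^2}=\sqrt2\,\mathsf e_2(\G_{n,h})\gtrsim\Lambda$, and $\|D\|_{L^4}\lesssim\Lambda$ by \eqref{eq:upper}. H\"older's inequality gives $\|D\|_{L^p}\gtrsim\Lambda$. For every $\G_{n,h}$-measurable $Y$, the differences $X_T-Y$ and $X_T'-Y$ have the same law. Hence $\|D\|_{L^p}\lesssim(\E\|X_T-Y\|^p)^{1/p}$.
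\end{proof}

Finally, we allow the samples to be chosen freely. By a Wiener integral we mean $\int_0^T\langle g_r,dW_r\rangle$ with a deterministic $g\in L^2(0,T;H)$.

\begin{cor}\label{cor:cost}
Let $s\le1-1/\mu$ and $N\in\N$. Then $\mathsf e_2(\G)\gtrsim N^{-s}$ for every $\sigma$-algebra $\G$ generated by $N$ Wiener integrals. Conversely, let $n=\lceil N^{1/(\mu+1)}\rceil$ and $h=T/(\lceil T\rceil n^\mu)$. Then $Y=\X^{n,h}_T+(P_N-P_n)O_T$ is a function of at most $CN$ Wiener integrals, and $(\E\|X_T-Y\|^p)^{1/p}\lesssim N^{-s}$ for all $p\in(0,\infty)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
Let $\Pi=P_{2N}-P_N$. On the $2N$-dimensional space $\Pi H$, the covariance of $\Pi O_T$ is at least $cN^{-1-2s}$ times the identity. Conditioning on $\G$ subtracts an operator of rank at most $N$, so the conditional covariance has trace at least $cN^{-2s}$. Since $\nn{\Pi V}_2\lesssim N^{1-\mu-s}$, the lower bound follows for large $N$, and by monotonicity for all $N$.

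The variable $Y$ depends on $(2n+1)T/h+2(N-n)\lesssim N$ Wiener integrals. By \eqref{eq:super} and Lemma~\ref{lem:reg}, its error is at most
\[
C\big(n^{1-\mu-s}+n^{-(\mu+1+4s)/2}+N^{-s}\big).
\]
For $\mu\in\{2,4\}$ and $s\le1-1/\mu$, the first two terms are at most $n^{-(\mu+1)s}\le N^{-s}$.
\end{proof}

\end{document}
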